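# A short proof of stepwise square integrability for nilradicals of real parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf proved that the nilradical of any parabolic subgroup of a real reductive Lie group is an iterated semidirect product of groups with square integrable representations, and derived its Plancherel formula. We prove this, for the same decomposition, by a single induction. One positivity identity gives the algebraic step. One lemma on coadjoint orbits, used twice, gives the analytic step.

## 1. Known results and what is new

Moore and Wolf [MW] developed the theory of square integrable representations of nilpotent Lie groups. Wolf introduced stepwise square integrability and established it for nilradicals of minimal parabolics in [W1]. The theorem for arbitrary parabolics is [W2, Theorem 4.10]. Its proof, the only one I know in that generality, has three stages.

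1. The minimal parabolic case is taken from [W1]. There, square integrability of the layers is reached through a list of special cases, including split groups, complex groups, $SL(n,\mathbb H)$ and $E_{6,F_4}$; see [W3, §4].
2. Eight further lemmas intersect those layers with the given nilradical and regroup them [W2, §§3–4].
3. The general Plancherel theorem of [W1], which rests on [MW] and Mackey theory, is adapted to a weaker hypothesis.

Beltiţă and Beltiţă [BB] gave another approach to the analytic theory of [W1], using jump indices and Pedersen's orthogonality relations. Their main theorem assumes that the factors have one-dimensional centres, and that brackets between different factors have no component in these centres. Both assumptions can fail for Wolf's decomposition of a general nilradical.

**What is new is the proof.** It splits off the first factor directly and then repeats.

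- Stages 1 and 2 are replaced by the identity $\langle[h,x],x\rangle=\|[f,x]\|^2$. It yields the semidirect product, the bracket relations, the nonvanishing of the Pfaffian, and a rank bound (Proposition 1).
- Stage 3 is replaced by the observation that a subgroup which is transitive on a coadjoint orbit sees the same orbit and the same representation (Lemma 2). The rank bound supplies the transitivity.

We use no result of [W1], [W2], [MW] or [BB], no classification, and no Mackey obstruction or stratification theory. The inputs are elementary facts on restricted roots and the three textbook results (K1)–(K3) stated in §4.

The cascade of orthogonal roots is due to Kostant; see [Ko], [J]. Functionals given by sums of cascade root vectors are used in [Ko] and [Pa], and the identity above is the usual $\mathfrak{sl}_2$ norm computation. Extending a representation by enlarging a polarization, and the Fubini argument for matrix coefficients, are ideas from [W1] and [W2]. Tensor products of extended Heisenberg representations also appear in [Sa].

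Two side assertions in the formulation in [W2] are false if read literally: that the orbits are affine spaces, and that absolute values of coefficients are functions on $N/S$. We state the formulas in their correct form and give a counterexample to the literal readings in §5.

## 2. The theorem

### Roots and degrees

Let $\mathfrak g$ be a real reductive Lie algebra with Cartan involution $\theta$. Fix an invariant symmetric form $B$ such that $\langle x,y\rangle=-B(x,\theta y)$ is an inner product. The transpose of $\operatorname{ad}x$ is $-\operatorname{ad}\theta x$.

Let $\Delta=\Delta(\mathfrak g,\mathfrak a)$ be the restricted root system, which may be reducible or nonreduced. Let $\Delta^+$ be a positive system and $\Psi$ its simple roots. For $0\ne e\in\mathfrak g_\beta$, the element $[e,-\theta e]$ is a positive multiple of the coroot of $\beta$.

Every parabolic is conjugate to a standard one, given by a subset $\Phi\subset\Psi$. The *degree* $\bar\alpha$ of a root is the vector of its coefficients on $\Psi\setminus\Phi$. It carries the same information as the restriction $\alpha|_{\mathfrak a_\Phi}$ used in [W2]. We order roots and degrees coefficientwise, and $<$ means $\le$ and $\ne$. Degrees define a grading $\mathfrak g=\bigoplus_t\mathfrak g(t)$ with $\theta\mathfrak g(t)=\mathfrak g(-t)$. The nilradical of the parabolic is the simply connected group $N=\exp\mathfrak n$, where
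$$\mathfrak n=\bigoplus_{t>0}\mathfrak g(t).$$

A *cascade* $\beta_1,\dots,\beta_m$ is chosen as follows. Let $R_r$ be the set of roots orthogonal to $\beta_1,\dots,\beta_{r-1}$, let $\beta_r$ be a maximal element of $R_r^+=R_r\cap\Delta^+$, and stop when no roots remain. The *layers* $\Gamma_r=R_r^+\setminus R_{r+1}$ partition $\Delta^+$.

The highest root of an irreducible root system is dominant, has maximal length, and is $\ge$ every root [Bo, VI, §1.8]. It follows inductively that $R_r$ consists of all roots in the span of a subset of $\Psi$, and that $\beta_r$ is the highest root of a component $C_r$ of $R_r$. In particular $\Gamma_r\subset C_r$, so
$$\alpha\le\beta_r\qquad(\alpha\in\Gamma_r).\tag{1}$$
These are the layers of [W2], because
$$\Gamma_r\setminus\{\beta_r\}=\{\alpha\in\Delta^+:\beta_r-\alpha\in\Delta^+\}.\tag{2}$$
Indeed, for $\alpha$ on the left we have $(\alpha,\beta_r)>0$, so $\beta_r-\alpha$ is a root, and it is positive by (1). For $\alpha$ on the right, both $\alpha$ and $\beta_r-\alpha$ lie in $C_r$, and $|\beta_r-\alpha|\le|\beta_r|$ gives $(\alpha,\beta_r)>0$.

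### Wolf's factors

Let $\delta_1,\dots,\delta_\ell$ be the distinct nonzero degrees of the $\beta_r$, in order of first occurrence. Put $I_j=\{r:\bar\beta_r=\delta_j\}$. Summing over $\alpha\in\bigcup_{r\in I_j}\Gamma_r$, define
$$\mathfrak z_j=\sum_{\bar\alpha=\delta_j}\mathfrak g_\alpha,\qquad \mathfrak v_j=\sum_{0<\bar\alpha<\delta_j}\mathfrak g_\alpha,\qquad \mathfrak l_j=\mathfrak z_j\oplus\mathfrak v_j .$$
Let $\mathfrak l_j''$ be the sum of the root spaces in $\mathfrak z_j$ other than the $\mathfrak g_{\beta_r}$. These are the spaces $\mathfrak z_{\Phi,j}$, $\mathfrak v_{\Phi,j}$, $\mathfrak l_{\Phi,j}$, $\mathfrak l''_{\Phi,j}$ of [W2]. By (1),
$$\mathfrak n=\mathfrak s\oplus\mathfrak v,\qquad\text{where }\mathfrak s=\bigoplus\mathfrak z_j,\quad \mathfrak v=\bigoplus\mathfrak v_j .$$
A functional on a sum of root spaces is always extended by zero on the other root spaces.

Fix Lebesgue measures on the $\mathfrak z_j$ and $\mathfrak v_j$. Use product measures on their sums, dual measures on dual spaces, and the image under $\exp$ as Haar measure on $N$. For a Schwartz function $F$ on $N$ put
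$$\widehat F(\xi)=\int_{\mathfrak n}F(\exp x)\,e^{2\pi i\xi(x)}\,dx .$$

For $\lambda\in\mathfrak n^*$ put $b_\lambda(x,y)=\lambda([x,y])$. Write $\mathcal O(\lambda)$ for the coadjoint orbit of $\lambda$ and $\pi_\lambda$ for its Kirillov representation. For $\lambda=\sum\lambda_j\in\mathfrak s^*$, with $\lambda_j\in\mathfrak z_j^*$, put
$$P_j(\lambda_j)=\operatorname{Pf}(b_{\lambda_j}|_{\mathfrak v_j}),\qquad P(\lambda)=\prod_jP_j(\lambda_j),\qquad \mathfrak t^*=\{\lambda\in\mathfrak s^*:P(\lambda)\neq0\}.$$
Pfaffians are taken in bases of volume one. The zero space has measure $1$ and Pfaffian $1$.

**Theorem** (Wolf). *Put $L_j=\exp\mathfrak l_j$ and $N_j=L_1\cdots L_j$.*

**(a)** *Each $\mathfrak l_j$ is a subalgebra with centre $\mathfrak z_j$, and $P_j\not\equiv0$. If $P_j(\lambda_j)\ne0$, the Kirillov representation of $L_j$ at $\lambda_j$ is square integrable modulo the centre.*

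**(b)** *Each $N_j$ is normal in $N$, $N_j=N_{j-1}\rtimes L_j$, and $N_\ell=N$.*

**(c)** *There is a direct sum of ideals $\mathfrak l_j=\mathfrak l_j^\circ\oplus\mathfrak c_j$, with $\mathfrak v_j\subset\mathfrak l_j^\circ$ and $\mathfrak c_j\subset\mathfrak l_j''\subset\mathfrak z_j$, such that for $i>j$*
$$[\mathfrak l_i,\mathfrak z_j]=0,\qquad[\mathfrak l_i,\mathfrak l_j]\subset\mathfrak v_j+\mathfrak c_j .$$

*In (d)–(f), let $\lambda\in\mathfrak t^*$.*

**(d)** *We have $\pi_\lambda\cong\rho_1\otimes\dots\otimes\rho_\ell$, where $\rho_j$ is a unitary representation of $N$ that is trivial on $N_{j-1}$ and restricts on $L_j$ to the representation in* (a).

**(e)** *Put $\sigma(x)=\exp x_1\cdots\exp x_\ell$ for $x=\sum x_j$ with $x_j\in\mathfrak v_j$. For all vectors $u,w$,*
$$\int_{\mathfrak v}|\langle u,\pi_\lambda(\sigma(x))w\rangle|^2\,dx=\frac{\|u\|^2\|w\|^2}{|P(\lambda)|}.$$

**(f)** *The projection $\mathcal O(\lambda)\to\mathfrak v^*$ is a diffeomorphism. Let $\nu_\lambda$ be Lebesgue measure transported from $\mathfrak v^*$ to $\mathcal O(\lambda)$. For every Schwartz function $F$,*
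$$\operatorname{tr}\pi_\lambda(F)=|P(\lambda)|^{-1}\int_{\mathcal O(\lambda)}\widehat F\,d\nu_\lambda .$$

**(g)** *The $\pi_\lambda$, $\lambda\in\mathfrak t^*$, are pairwise inequivalent. Plancherel measure is concentrated on them and equals $|P(\lambda)|\,d\lambda$. For Schwartz $F$ and $n\in N$, with $(r_nF)(y)=F(yn)$,*
$$F(n)=\int_{\mathfrak t^*}\operatorname{tr}\pi_\lambda(r_nF)\,|P(\lambda)|\,d\lambda .$$

Parts (a)–(c) give conditions (1.4), (1.6) and (4.11) of [W2]. Part (d) says that $\pi_\lambda$ is obtained by Wolf's Construction 1.8: the $j$th stage is $(\rho_1\otimes\dots\otimes\rho_j)|_{N_j}$.

Parts (e)–(g) are his formulas (1.13)–(1.15). To see this for (e), note that by (a)–(c) the group $S=\exp\mathfrak s$ is abelian and $\sigma(x)\exp z=\prod_j\exp(x_j+z_j)$ for $z\in\mathfrak s$. Thus $\sigma$ is a cross-section for $N/S$, and $dx$ is the quotient measure. The constant $c$ in his last two formulas is a normalization; it appears on replacing $(\nu_\lambda,d\lambda)$ by $(c\,\nu_\lambda,c^{-1}d\lambda)$.

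We prove the theorem by induction on $\ell$. For $\ell=0$ the group is trivial.

## 3. The algebraic step

Initial cascade roots of degree zero contribute nothing to $\mathfrak n$, by (1). Replacing $\mathfrak g$ by the centralizer of their coroots, we may assume that $\delta:=\bar\beta_1\neq0$. A root of degree $\ge\delta$ involves a simple root that occurs in $\beta_1$. It therefore lies in $C_1$ and is $\le\beta_1$. Hence
$$\mathfrak g(t)=\mathfrak g(-t)=0\qquad\text{for }t>\delta.\tag{3}$$
If a root of degree $\delta$ lies in $\Gamma_r$, then (1) and (3) give $r\in I_1$. So $\mathfrak z_1=\mathfrak g(\delta)$, and this space is central in $\mathfrak n$ by (3).

We may also assume that $I_1=\{1,\dots,k\}$. Suppose that $r\notin I_1$ and $r+1\in I_1$. Then $\beta_{r+1}\notin C_r$, since otherwise $\bar\beta_r>\delta$. So $\beta_r$ and $\beta_{r+1}$ are the highest roots of different components of $R_r$, and they can be interchanged. By (2), this changes neither the factors nor their order.

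Let $h_1,\dots,h_k$ be the coroots of $\beta_1,\dots,\beta_k$. Their centralizer $\mathfrak g'$ is $\theta$-stable and reductive, with root system $R_{k+1}$ and cascade $\beta_{k+1},\dots,\beta_m$. Its nilradical for $\Phi\cap R_{k+1}$ is
$$\mathfrak n'=\mathfrak n\cap\mathfrak g'=\mathfrak l_2\oplus\dots\oplus\mathfrak l_\ell ,$$
with exactly these factors. By induction the theorem holds for $N'=\exp\mathfrak n'$.

**Proposition 1.**

1. *The space $\mathfrak l_1$ is an ideal of $\mathfrak n$, $[\mathfrak l_1,\mathfrak l_1]\subset\mathfrak z_1$, and* (c) *holds for $j=1$.*
2. *For some $\mu\in\mathfrak z_1^*$, the form $b_\mu$ is nondegenerate on $\mathfrak v_1$.*
3. *For every $\mu\in\mathfrak z_1^*$, the rank of $b_\mu$ on all of $\mathfrak n$ is at most $\dim\mathfrak v_1$.*

*Proof.* For $e\in\mathfrak z_1$ put $f=-\theta e$ and $h=[e,f]$. Since $e$ is central in $\mathfrak n$ and $\operatorname{ad}f$ is the transpose of $\operatorname{ad}e$,
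$$[h,x]=[e,[f,x]],\qquad\langle[h,x],x\rangle=\|[f,x]\|^2\qquad(x\in\mathfrak n).\tag{4}$$

For $r\le k$ choose $e_r\in\mathfrak g_{\beta_r}$ so that $f_r=-\theta e_r$ satisfies $[e_r,f_r]=h_r$. By (4), the integer eigenvalues of $\operatorname{ad}h_r$ on $\mathfrak n$ are nonnegative. Also by (4), $[f_r,e_s]=0$ for $r\ne s$, because $\beta_s(h_r)=0$.

From now on take $e=\sum_{r\le k}e_r$. Then $h=\sum_{r\le k}h_r$ and $[h,f]=-2f$. Write $\mathfrak n[p]$ for the $p$-eigenspace of $\operatorname{ad}h$ in $\mathfrak n$. A root of $\mathfrak n$ vanishes on $h$ exactly when it vanishes on every $h_r$, so
$$\mathfrak n'=\mathfrak n[0],\qquad\mathfrak l_1=\bigoplus_{p\ge1}\mathfrak n[p].$$

*Part 1.* The last formula shows that $\mathfrak l_1$ is an ideal. Let $x\in\mathfrak v_1$ be a nonzero root vector, with degree $t<\delta$ and eigenvalue $p\ge1$. By (4), $y=[f,x]$ is nonzero and $[e,y]=px$. The element $[f,y]$ has degree $t-2\delta<-\delta$, so it vanishes by (3). Therefore
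$$0=[e,[f,y]]=[h,y]+[f,[e,y]]=(p-2)y+py,$$
and $p=1$. Thus $\mathfrak v_1\subset\mathfrak n[1]$, and $\mathfrak n[p]\subset\mathfrak z_1$ for $p\ge2$. Put
$$\mathfrak c_1=\mathfrak z_1\cap\mathfrak n[1],\qquad\mathfrak l_1^\circ=\mathfrak v_1\oplus\bigoplus_{p\ge2}\mathfrak n[p].$$
Eigenvalues add under brackets, so
$$[\mathfrak l_1,\mathfrak l_1]\subset\mathfrak l_1^\circ\cap\mathfrak z_1,\qquad[\mathfrak n',\mathfrak l_1]=[\mathfrak n',\mathfrak v_1]\subset\mathfrak n[1]=\mathfrak v_1\oplus\mathfrak c_1 .$$
Finally $\mathfrak c_1\subset\mathfrak l_1''$, because $\mathfrak g_{\beta_r}\subset\mathfrak n[2]$ for $r\le k$.

*Part 2.* Let $\mu_0=B(f,\cdot)|_{\mathfrak n}\in\mathfrak z_1^*$, so that $b_{\mu_0}(x,x')=B([f,x],x')$. The radical of this form contains the central subspace $\mathfrak z_1$, and it contains $\mathfrak n'$ by (4). If $0\ne x\in\mathfrak v_1$, then $x'=-\theta[f,x]$ lies in $\mathfrak n$, since its components have degrees $\delta-t>0$. By (4),
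$$b_{\mu_0}(x,x')=\|[f,x]\|^2=\|x\|^2\ne0 .$$
So the radical is exactly $\mathfrak z_1\oplus\mathfrak n'$. Hence $b_{\mu_0}$ has rank $\dim\mathfrak v_1$ and is nondegenerate on $\mathfrak v_1$.

*Part 3.* The group $M$ generated by $\exp\operatorname{ad}\mathfrak g(0)$ acts on $\mathfrak n$ by automorphisms that preserve degrees. The form $B$ identifies $\mathfrak z_1^*$ with $\mathfrak g(-\delta)$ as an $M$-module. By (4),
$$[e,\mathfrak g(0)]\supset[e,[f,\mathfrak z_1]]=[h,\mathfrak z_1]=\mathfrak z_1 .$$
Applying $\theta$ gives $[f,\mathfrak g(0)]=\mathfrak g(-\delta)$, so the orbit $M\mu_0$ is open in $\mathfrak z_1^*$. On this orbit $b_\mu$ has rank $\dim\mathfrak v_1$. All larger minors of $b_\mu$ are polynomials in $\mu$ that vanish on an open set, so they vanish identically. ∎

In particular $N=L_1\rtimes N'$, and the centre of $\mathfrak l_1$ is $\mathfrak z_1$. With the induction hypothesis this proves (b), (c) and the first sentence of (a). The second sentence of (a) follows from (K3) below.

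## 4. The analytic step

We use three standard results on simply connected nilpotent Lie groups.

**(K1) Kirillov's construction** [CG, Chapters 1–2]. The stabilizer of $\lambda\in\mathfrak n^*$ is $N_\lambda=\exp\mathfrak n_\lambda$, where $\mathfrak n_\lambda$ is the radical of $b_\lambda$. There exists a *polarization* $\mathfrak p$, that is, a subalgebra which is a maximal isotropic subspace for $b_\lambda$. The representation $\pi_\lambda=\operatorname{Ind}_{\exp\mathfrak p}^Ne^{2\pi i\lambda}$ is irreducible, and its class is independent of $\mathfrak p$. Two functionals give equivalent representations exactly when they lie in the same orbit.

**(K2) Kirillov's character formula** [Ki, Chapter 3]. For Schwartz $F$, the trace of $\pi_\lambda(F)$ is the integral of $\widehat F$ over $\mathcal O(\lambda)$ against the Liouville measure $|\omega^d/d!|$. Here $2d=\dim\mathcal O(\lambda)$ and $\omega_\xi(x\cdot\xi,y\cdot\xi)=\xi([x,y])$.

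**(K3) Orthogonality for the Schrödinger representation** [Fo, Chapter 1]. Let $\mathfrak l=\mathfrak z\oplus\mathfrak w$, with $\mathfrak z$ central and $[\mathfrak l,\mathfrak l]\subset\mathfrak z$. Let $\mu\in\mathfrak z^*$ be such that $b_\mu|_{\mathfrak w}$ is nondegenerate. Then $\pi_\mu$ is the Schrödinger representation of a Heisenberg quotient of $\exp\mathfrak l$, or a character if $\mathfrak w=0$. Its coefficients $\phi_{u,w}(n)=\langle u,\pi_\mu(n)w\rangle$ satisfy
$$\int_{\mathfrak w}\phi_{u,w}(\exp x)\,\overline{\phi_{\tilde u,\tilde w}(\exp x)}\,dx=\frac{\langle u,\tilde u\rangle\,\overline{\langle w,\tilde w\rangle}}{|\operatorname{Pf}(b_\mu|_{\mathfrak w})|}.$$

**Lemma 2.** *Let $N$ be any simply connected nilpotent Lie group, and let $H=\exp\mathfrak h$ be a connected subgroup that is transitive on $\mathcal O(\lambda)$. Put $\kappa=\lambda|_{\mathfrak h}$. Then restriction to $\mathfrak h$ is a symplectic diffeomorphism of $\mathcal O(\lambda)$ onto the $H$-orbit of $\kappa$, and $\pi_\lambda|_H\cong\pi_\kappa$.*

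*Proof.* Transitivity gives $N=HN_\lambda$ and $\mathfrak n=\mathfrak h+\mathfrak n_\lambda$. Hence $\mathfrak h_\kappa=\mathfrak h\cap\mathfrak n_\lambda$, and $\mathfrak h/\mathfrak h_\kappa\to\mathfrak n/\mathfrak n_\lambda$ is an isomorphism of symplectic vector spaces. In particular $H_\kappa=H\cap N_\lambda$. Since restriction is $H$-equivariant, the first assertion follows.

A polarization $\mathfrak p$ at $\lambda$ contains $\mathfrak n_\lambda$. The subalgebra $\mathfrak h\cap\mathfrak p$ is the inverse image of the Lagrangian subspace $\mathfrak p/\mathfrak n_\lambda$, so it is a polarization at $\kappa$. With $A=\exp\mathfrak p$ we have $N=HA$. So $N/A=H/(H\cap A)$, with the same invariant measure. Restriction of functions from $N$ to $H$ is therefore a unitary equivalence between $\pi_\lambda|_H$ and $\pi_\kappa$. ∎

We return to the induction. Identify $N'$ with $N/L_1$, and mark objects belonging to $N'$ with a prime. Let $\lambda=\mu+\lambda'\in\mathfrak t^*$, where $\mu=\lambda_1$.

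**First use of Lemma 2.** The form $b_\mu$ is nondegenerate on $\mathfrak v_1$, so Proposition 1(3) gives $\mathfrak n=\mathfrak v_1\oplus\mathfrak n_\mu$. The subgroup $L_1N_\mu$ is therefore open, and hence equal to $N$. So $L_1$ is transitive on $\mathcal O(\mu)$. By Lemma 2, $\pi_\mu|_{L_1}$ is the representation in (a).

The orbit of $\mu$ in $\mathfrak l_1^*$ is $\mu+\mathfrak v_1^*$. Indeed, for $x\in\mathfrak v_1$ the element $\exp x$ sends $\mu$ to $\mu+\eta$, where $\eta=-b_\mu(x,\cdot)|_{\mathfrak v_1}$. In the coordinate $x$ the symplectic form is $b_\mu$, so the Liouville measure is
$$|P_1(\mu)|\,dx=|P_1(\mu)|^{-1}d\eta .$$
By Lemma 2, the orbit in $\mathfrak n^*$ is a graph
$$\mathcal O(\mu)=\{\mu+\eta+q(\mu,\eta):\eta\in\mathfrak v_1^*\},\qquad q(\mu,\eta)\in\mathfrak n'^*,$$
with the same Liouville measure. The map $q(\mu,\eta)=(\exp x\cdot\mu)|_{\mathfrak n'}$ is smooth where $P_1(\mu)\neq0$.

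**Second use of Lemma 2.** Embed $N$ in $N\times N'$ by $n\mapsto(n,nL_1)$. It is transitive on the orbit $\mathcal O(\mu)\times\mathcal O(\lambda')$, because $N$ is transitive on the second factor, while $L_1$ fixes that factor pointwise and is transitive on the first. Restriction of functionals to this copy of $\mathfrak n$ is addition. Lemma 2 gives
$$\pi_\lambda\cong\pi_\mu\otimes\pi_{\lambda'},\tag{5}$$
and shows that addition is a symplectic diffeomorphism
$$\mathcal O(\mu)\times\mathcal O(\lambda')\longrightarrow\mathcal O(\lambda).\tag{6}$$

**Proof of (d).** Take $\rho_1=\pi_\mu$ in (5), and pull $\rho_2,\dots,\rho_\ell$ back from $N'$.

**Proof of (e).** We prove the polarized form of (e), as written in (K3). For $u=u_1\otimes u'$, $w=w_1\otimes w'$ and $n'=\sigma'(x')\in N'$, formula (5) gives
$$\langle u,\pi_\lambda(\exp x_1\cdot n')w\rangle=\langle u_1,\pi_\mu(\exp x_1)\,\pi_\mu(n')w_1\rangle\;\langle u',\pi_{\lambda'}(n')w'\rangle .$$
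Multiply one such expression by the conjugate of another, and integrate over $x_1\in\mathfrak v_1$. By (K3) and the unitarity of $\pi_\mu(n')$, the first factors contribute
$$|P_1(\mu)|^{-1}\langle u_1,\tilde u_1\rangle\overline{\langle w_1,\tilde w_1\rangle},$$
independently of $n'$. The remaining integral over $x'$ is given by the induction hypothesis. Tonelli's theorem justifies this when the two expressions coincide, and Cauchy–Schwarz and Fubini then justify it in general.

The formula extends to finite sums of pure tensors by sesquilinearity. If such sums converge to arbitrary vectors $u$ and $w$, their coefficients converge pointwise and are Cauchy in $L^2(\mathfrak v)$. This proves (e).

**Proof of (f).** By (6), the points of $\mathcal O(\lambda)$ are uniquely of the form
$$\mu+\eta+q(\mu,\eta)+\zeta,\qquad\eta\in\mathfrak v_1^*,\quad\zeta\in\mathcal O(\lambda').$$
By induction $\eta'=\zeta|_{\mathfrak v'}$ is a global coordinate on $\mathcal O(\lambda')$. Comparing (f) for $N'$ with (K2) shows that the Liouville measure there is $|P'(\lambda')|^{-1}d\eta'$. By (6), the Liouville measure on $\mathcal O(\lambda)$ is $|P(\lambda)|^{-1}d\eta\,d\eta'$.

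In these coordinates the projection to $\mathfrak v^*$ is the shear
$$(\eta,\eta')\longmapsto\bigl(\eta,\ \eta'+q(\mu,\eta)|_{\mathfrak v'}\bigr),$$
a diffeomorphism with Jacobian $1$. Thus $d\nu_\lambda=d\eta\,d\nu_{\lambda'}(\zeta)$, and (K2) gives (f).

**Proof of (g).** We include in the induction the formula
$$\int_{\mathfrak t^*}\int_{\mathcal O(\lambda)}\psi\,d\nu_\lambda\,d\lambda=\int_{\mathfrak n^*}\psi(\xi)\,d\xi\tag{7}$$
for Borel functions $\psi\ge0$; it is trivial for $\ell=0$. By the description of $\nu_\lambda$ just obtained, and by (7) for $N'$, the left side equals
$$\int_{P_1(\mu)\ne0}\int_{\mathfrak v_1^*}\int_{\mathfrak n'^*}\psi\bigl(\mu+\eta+q(\mu,\eta)+\xi'\bigr)\,d\xi'\,d\eta\,d\mu .$$
A translation in $\xi'$ removes $q$, and the zero set of $P_1$ is null. This proves (7).

Now (f), (7) and Euclidean Fourier inversion give, with absolute convergence,
$$\int_{\mathfrak t^*}\operatorname{tr}\pi_\lambda(F)\,|P(\lambda)|\,d\lambda=\int_{\mathfrak n^*}\widehat F(\xi)\,d\xi=F(1).$$
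Replacing $F$ by $r_nF$ gives the inversion formula. Replacing it by $F^**F$ gives
$$\|F\|_2^2=\int_{\mathfrak t^*}\|\pi_\lambda(F)\|_{\mathrm{HS}}^2\,|P(\lambda)|\,d\lambda .$$
By (f), $\lambda$ is the only point of $\mathcal O(\lambda)$ that vanishes on $\mathfrak v$. So the $\pi_\lambda$ are pairwise inequivalent by (K1), and the last identity identifies Plancherel measure. This completes the induction and proves the theorem. ∎

## 5. Remarks on the formulation in [W2]

Nothing in this section is used in the proof. Write $E_{ab}$ for the matrix units. In the first two remarks $N$ is the group of upper unitriangular $4\times4$ real matrices. Then $\mathfrak s=\mathbb RE_{14}+\mathbb RE_{23}$, and $\mathfrak t^*$ is given by $\lambda(E_{14})\ne0$.

**The orbit is a graph, not in general an affine space.** The text accompanying [W2, (1.14)] asserts that $\mathcal O(\lambda)=\lambda+\mathfrak v^*$. In the example, the polynomial
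$$\xi(E_{14})\xi(E_{23})-\xi(E_{13})\xi(E_{24})$$
is $N$-invariant but is not constant on $\lambda+\mathfrak v^*$. So the character formula must be taken over the true orbit, as in (f).

**The norm on $N/S$ needs a cross-section.** Suppose that every function $|\langle u,\pi_\lambda(\cdot)w\rangle|$ were right $S$-invariant. Taking $u=w$ shows that $S$ acts by scalars. Then $E_{13}=[E_{12},E_{23}]$ acts by zero, and so does $E_{14}=[E_{13},E_{34}]$, a contradiction. Part (e) uses the product identification $N/S\cong\prod_jL_j/\exp\mathfrak z_j$. This is the identification used in Wolf's own computation of (1.13).

**The splitting in (c).** The complement $\mathfrak v_j+\sum_{r\in I_j}\mathfrak g_{\beta_r}$ to $\mathfrak l_j''$ used in [W2] need not be an ideal of $\mathfrak l_j$. For the parabolic of $\mathfrak{sl}_5(\mathbb R)$ with blocks $(2,1,2)$, we have $E_{13},E_{34}\in\mathfrak v_1$ but $[E_{13},E_{34}]=E_{14}\in\mathfrak l_1''$. The splitting in (c) does satisfy Wolf's condition (1.6). Since $\mathfrak c_j\subset\mathfrak l_j''$, it also implies the inclusion $[\mathfrak l_i,\mathfrak l_j]\subset\mathfrak v_j+\mathfrak l_j''$ stated in his theorem.
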